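\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage{array,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{definition*}{Definition}

\newcommand{\Int}{\mathsf{Int}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\KD}{K_{\mathbf{D}}}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}
\setlength{\extrarowheight}{3pt}

\title{Group Knowledge and Individual Introspection\\ under Arbitrary Communication Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{crescenzi2023} studies agents with non-partitional knowledge of a finite state space who all talk to each other in every round. He shows that the knowledge they attain is their initial knowledge revised according to the join of their revision types. We extend this theorem to every fair communication protocol, every state space and all veridical knowledge operators. Each protocol determines a lower and an upper revision type. These give the best possible bounds on the outcome, and so identify exactly the protocols for which the join formula holds. If the protocol has diameter $\Delta$, the agents reach consensus within $4\Delta-1$ rounds, and this bound is optimal for every $\Delta$. We also characterize the groups that have a best protocol. In general, deciding whether some protocol makes a given event known is NP-complete.

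\bigskip
\noindent JEL CLASSIFICATION: C70, D82, D83, D85
\end{abstract}

\section{Introduction}
\subsection{Background and motivating example}
Does the knowledge of a group depend on who talks to whom? If knowledge is partitional and people share all of it, it does not. Once each person has heard from all the others, directly or indirectly, she holds the coarsest common refinement of the initial partitions. This is the group's distributed knowledge.

\citet{crescenzi2023} extends distributed knowledge to the non-partitional models of \citet{geanakoplos2021}. His agents differ in their powers of introspection and in the order in which they reason, and so fall into seven revision types that form a lattice. His main theorem is the \emph{join formula}
\begin{equation}\label{eq:join}
\KD=(K_1,\dots,K_N)^{\bar\theta}.
\end{equation}
Here $\KD$ is the knowledge attained by communication, $K_1,\dots,K_N$ are the initial knowledge operators, and the superscript denotes revision according to the join $\bar\theta$ of the members' types. The theorem assumes that the state space is finite, that initial knowledge is represented by reflexive relations, and that communication is \emph{public}: everybody hears everybody in every round.

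The last assumption matters. Let Ann, Bob and Carol have the possibility sets in Table \ref{tab:intro}. Ann and Bob do not introspect. They intersect their own possibility sets with those they hear. Carol does the same and then introspects fully, which lets her tell apart any two states at which her possibility sets differ.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c}
State & Ann & Bob & Carol\\ \hline
$\omega_1$ & $\{\omega_1,\omega_2\}$ & $\{\omega_1,\omega_2\}$ & $\Omega$\\
$\omega_2$ & $\{\omega_1,\omega_2\}$ & $\Omega$ & $\Omega$\\
$\omega_3$ & $\{\omega_3\}$ & $\{\omega_3\}$ & $\Omega$
\end{tabular}
\caption{Initial possibility sets on $\Omega=\{\omega_1,\omega_2,\omega_3\}$.}\label{tab:intro}
\end{table}

Under public communication everybody ends up with Ann's partition. Now seat the three in a ring, so that Ann talks to Bob, Bob to Carol, and Carol to Ann. In the first round Carol hears only Bob. His three possibility sets are distinct, so she learns the true state, and soon the others do too. Deleting links has made the group wiser than \eqref{eq:join} allows. In public, Ann's better information erases the difference between $\omega_1$ and $\omega_2$ before Carol can reflect on it.

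The formula can also fail in the other direction. Suppose Carol reflects on each message separately. Then public communication reveals the true state, whereas the reversed ring, in which Carol hears Bob only through Ann, leaves everybody with Ann's partition.

\subsection{Research questions, contributions, and results}
We keep Crescenzi's agents and allow any fair protocol, that is, any schedule of messages along which information keeps flowing from everyone to everyone. The state space may be infinite. We ask when communication ends, what it yields, and whether some protocol yields the most.

Theorem \ref{thm:time} answers the first question. Consensus always arrives in finite time. Suppose information needs at most $\Delta$ rounds to cross the group. Then the join formula is valid when it is applied to the operators held after $2\Delta-1$ rounds, some agent holds $\KD$ after $3\Delta-1$ rounds, and all do after $4\Delta-1$ rounds. For each $\Delta\ge2$, a single example with five states shows that all three numbers are optimal. For $\Delta=1$ the last two are the two and three rounds that appear in Crescenzi's proof, and they are optimal too.

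Theorem \ref{thm:main}, our main result, answers the second. From the protocol and the members' types we read off two revision types $\theta_*$ and $\theta^*$ such that
\[
(K_1,\dots,K_N)^{\theta_*}\le \KD\le (K_1,\dots,K_N)^{\theta^*}
\]
for all initial knowledge. Neither type can be improved. Hence \eqref{eq:join} holds for all initial knowledge if and only if $\theta_*=\theta^*=\bar\theta$. Public communication satisfies this condition, so Crescenzi's theorem is a special case. Proposition \ref{prop:veridical} gives the corresponding exact criterion when the initial operators satisfy no axiom except veridicality.

Theorem \ref{thm:best} answers the third. A best protocol exists for all initial knowledge exactly when nobody is introspective, or everybody is, or somebody reflects on messages one at a time. In these cases we give its outcome in closed form. Outside them, deciding what the group can come to know is NP-complete, already with one introspective member.

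\subsection{Paper structure}
Sections \ref{sec:model} and \ref{sec:revision} recall Crescenzi's model and describe it in topological terms. Section \ref{sec:protocols} introduces protocols, and Section \ref{sec:DK} states the results. Section \ref{sec:discussion} discusses related work and the scope of the results. The longer proofs are in the Appendix.

\section{Knowledge operators and possibility relations}\label{sec:model}
Let $\Omega$ be a non-empty set of states, of any cardinality, and let $I=\{1,\dots,N\}$, $N\ge2$, be the set of agents. An event is a subset of $\Omega$.

\subsection{Knowledge operators}
An \emph{operator} is a map $K:2^\Omega\to2^\Omega$ that is veridical: $K(A)\subseteq A$ for every event $A$. We say that $K$ \emph{knows} $A$ at $\omega$ if $\omega\in K(A)$, and we call the sets $K(A)$ the \emph{values} of $K$. The set of all operators is $\mathcal K^v$. Unions and the order $\le$ are defined pointwise. An operator is \emph{distributive} if $K(A\cap B)=K(A)\cap K(B)$ for all $A,B$. The set $\mathcal K^1$ consists of the distributive operators with $K(\Omega)=\Omega$.

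\subsection{Possibility relations}
A reflexive relation $P$ on $\Omega$, with possibility sets $P(\omega)=\{\omega':(\omega,\omega')\in P\}$, represents the operator $K(A)=\{\omega:P(\omega)\subseteq A\}$. For finite $\Omega$ this is an order-reversing bijection between reflexive relations and $\mathcal K^1$.

Crescenzi's \emph{left $n$-ary trace} $T(P_1,\dots,P_n)$ contains $(\omega,\omega')$ if each of the sets $P_i(\omega)$ includes one of the sets $P_j(\omega')$. Equivalently, the union of the corresponding operators knows at $\omega'$ everything it knows at $\omega$. Its symmetric part is written $E(P_1,\dots,P_n)$. The trace is reflexive, transitive and contained in every $P_i$. It does not change when we delete an argument that contains another argument, and $T(P)=P$ if $P$ is transitive.

\subsection{Topologies}
By a \emph{topology} we mean a family of events closed under arbitrary unions and under intersections of two members. We do not require that it contain $\Omega$, because we allow $K(\Omega)\ne\Omega$. The \emph{interior operator} $\Int_\sigma$ of a topology $\sigma$ sends $A$ to the largest member of $\sigma$ contained in $A$. It is distributive. We write $\bigvee_j\sigma_j$ for the least topology containing every $\sigma_j$, and
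\[
\tau(K):=\text{the least topology containing all values of }K.
\]

Two states are $\sigma$-equivalent if they belong to the same members of $\sigma$. The \emph{saturation} $\sigma^\sharp$ consists of all unions of $\sigma$-equivalence classes, so $\Int_{\sigma^\sharp}$ is partitional. Saturation is extensive, monotone and idempotent.

\section{Revision operators and revision types}\label{sec:revision}
\subsection{Revision operators}
The following three operations are due to \citet{crescenzi2023}. \emph{Positive introspection} sets $K^+(A)=A$ if $A$ is a value of $K$, and $K^+(A)=K(A)$ otherwise. \emph{Full introspection} sets $K^\pm(A)=A$ if $A$ or its complement is a value of $K$, and $K^\pm(A)=K(A)$ otherwise. The \emph{distributive closure} is
\[
K^\dd(A)=\bigcup\{K(B_1)\cap\dots\cap K(B_n):\ n\ge1,\ B_1\cap\dots\cap B_n\subseteq A\}.
\]

\begin{lemma}\label{lem:top}
$K^\dd$ is the least distributive operator above $K$. Moreover:
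\begin{itemize}
\item[(i)] $K\le\Int_{\tau(K)}$ and $\tau(\Int_\sigma)=\sigma$;
\item[(ii)] if $\Int_\sigma\le K$, then $\sigma\subseteq\tau(K)$;
\item[(iii)] $\tau(K^\dd)\subseteq\tau(K)$ and $\tau(\cup_jK_j)\subseteq\bigvee_j\tau(K_j)$;
\item[(iv)] $(\cup_j\Int_{\sigma_j})^\dd=\Int_{\bigvee_j\sigma_j}$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

The map $\tau$ is not monotone. This is what drives the motivating example.

\subsection{Revision types}
For $\ell\in\{+,\pm\}$, let $K^{[\ell]}$ be the result of applying $\ell$ and $\dd$ in turn until nothing changes. That revision continues up to a fixed point is Crescenzi's Assumption 1(ii).

Let $\KK=(K_1,\dots,K_n)$ be a finite profile of operators. The \emph{non-introspective} type $(\dd)$ revises it to $\KK^{(\dd)}=(\cup_jK_j)^\dd$. An \emph{introspective} type is a pair $(m,\ell)$ of a \emph{method} $m\in\{1,2,3\}$ and a \emph{level} $\ell\in\{+,\pm\}$. The method determines the operators on which the agent reflects. We call these her \emph{dossiers} and list them in Table \ref{tab:types}. Her revised operator is
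\[
\KK^{(m,\ell)}=\big(\cup_M M^{[\ell]}\big)^\dd,
\]
where $M$ ranges over her dossiers. We also put $\sigma_m(\KK)=\bigvee_M\tau(M)$.

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c}
Method & Dossiers & Level $+$ & Level $\pm$\\ \hline
1 (pooling) & $(\cup_jK_j)^\dd$ & $(\dd{+}\dd)$ & $(\dd{\pm}\dd)$\\
2 (merging) & $\cup_jK_j$ & $({+}\dd)$ & $({\pm}\dd)$\\
3 (sequential) & $K_1,\dots,K_n$ & $({+}\dd\mathrm s)$ & $({\pm}\dd\mathrm s)$
\end{tabular}
\caption{The six introspective types, with Crescenzi's labels.}\label{tab:types}
\end{table}

Order the pairs componentwise, with $+$ below $\pm$, and place $(\dd)$ at the bottom. This is Crescenzi's lattice of types, with order $\preceq$. We regard $(\dd)$ as having a level below $+$.

\begin{proposition}\label{prop:types}
For every operator $K$,
\[
K^{[+]}=K^{+\dd}=\Int_{\tau(K)},\qquad K^{[\pm]}=K^{\pm\dd\pm\dd}=\Int_{\tau(K)^\sharp},
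\]
and $K^{[\pm]}=K^{\pm\dd}$ if $\Omega$ is finite. For every profile $\KK$ we have $\sigma_1(\KK)\subseteq\sigma_2(\KK)\subseteq\sigma_3(\KK)$ and
\[
\KK^{(m,+)}=\Int_{\sigma_m(\KK)},\qquad \KK^{(m,\pm)}=\Int_{\sigma_m(\KK)^\sharp}.
\]
In particular, $\cup_jK_j\le\KK^\theta\le\KK^{\theta'}$ whenever $\theta\preceq\theta'$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

So on finite state spaces our types are exactly Crescenzi's. There we also use his Proposition 2: if the $K_j\in\mathcal K^1$ are represented by relations $P_j$, then the revisions of types $(\dd)$, $(1,+)$, $(2,+)$ and $(3,+)$ are represented by
\begin{equation}\label{eq:rel}
\cap_jP_j,\qquad T(\cap_jP_j),\qquad T(P_1,\dots,P_n),\qquad \cap_jT(P_j),
\end{equation}
respectively, and at level $\pm$ one replaces $T$ by $E$.

\section{Communication protocols}\label{sec:protocols}
\subsection{Fair protocols}
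Fix types $\theta_1,\dots,\theta_N$, with join $\bar\theta$, and let $\bar\ell$ be the level of $\bar\theta$. A \emph{protocol} specifies, for each agent $i$ and round $t\ge1$, a set $G_i^t\subseteq I$ that is either empty or contains $i$. These are the agents whom $i$ \emph{hears}. From an initial profile $\KK=(K_1,\dots,K_N)$, put $K_i^0=K_i$ and
\[
K_i^t=\begin{cases}(K_j^{t-1}:j\in G_i^t)^{\theta_i}&\text{if }G_i^t\ne\emptyset,\\ K_i^{t-1}&\text{if }G_i^t=\emptyset,\end{cases}
\qquad\qquad \KD=\bigcup_{i\in I}\bigcup_{t\ge0}K_i^t.
\]
In the first case $i$ \emph{revises}, and the operators she uses, including her own, are her \emph{messages}. She thinks alone if $G_i^t=\{i\}$. Public communication is the protocol $G_i^t=I$.

A \emph{node} is a pair $v=(i,t)$ of an agent and a date, and it holds the operator $K[v]=K_i^t$. For $t\ge1$ its parents are the nodes $(j,t-1)$ with $j\in G_i^t\cup\{i\}$. We say that $u$ \emph{reaches} $v$, written $u\reach v$, if $u$ equals $v$ or is an ancestor of $v$. The \emph{sources} of $v$ are $S(v)=\{k:(k,0)\reach v\}$.

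The protocol is \emph{fair} if for each $s$ there is a $t$ such that every node of date $s$ reaches every node of date $t$. Let $\phi(s)>s$ be the least such $t$. The \emph{diameter} is $\Delta=\sup_s(\phi(s)-s)$, which may be infinite. A \emph{fixed network} is a fair protocol that does not depend on $t$. Its diameter is that of the underlying strongly connected directed graph.

A node $(i,t)$ is \emph{reflective} if $i$ is introspective and revises in round $t$. For non-empty $S\subseteq I$, write $D_S=(\cup_{k\in S}K_k)^\dd$.

\begin{lemma}\label{lem:history}
If $u\reach v$, then $K[u]\le K[v]$. If $K[v]$ is distributive, as it is once its owner has revised, then
\[
K[v]=\Big(D_{S(v)}\cup\bigcup\{K[u]:u\reach v,\ u\text{ reflective}\}\Big)^\dd.
\]
\end{lemma}
\begin{proof}
The first claim follows from Proposition \ref{prop:types}. We show that the right-hand side equals $K[v]^\dd$ for every $v$. It is at most $K[v]^\dd$ by the first claim. The reverse inequality is clear if $v$ is reflective or has date $0$. Otherwise $K[v]^\dd$ is the distributive closure of the union of its parents' operators, and induction on the date applies.
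\end{proof}

\subsection{The lower and the upper type of a protocol}
Call a node \emph{raw} if no reflective node reaches it. A dossier formed at a reflective node is \emph{raw} if the nodes $u_1,\dots,u_n$ whose operators enter that dossier are all raw. Its \emph{pattern} is the family $\{S(u_1)\cup\dots\cup S(u_n)\}$ if the agent is pooling. Otherwise it is the family of inclusion-maximal sets among $S(u_1),\dots,S(u_n)$.

The pattern records whose knowledge is reflected upon and how it was mixed beforehand. By Lemma \ref{lem:history}, if the initial operators are in $\mathcal K^1$, a raw dossier with pattern $\mathcal C$ equals
\begin{equation}\label{eq:pattern}
D_{\mathcal C}:=\cup_{S\in\mathcal C}D_S.
\end{equation}

A pattern \emph{covers} the agents in its members. Every pattern is of \emph{kind 1}. It is also of \emph{kind 2} if all its members are singletons, and of \emph{kind 3} if it consists of one singleton. It is \emph{symmetric} if, for some $r$, it consists of all $r$-element subsets of $I$.

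\begin{definition*}
If nobody is introspective, put $\theta_*=\theta^*=(\dd)$. Otherwise consider the patterns of all raw dossiers.
\begin{itemize}
\item Let $m_*$ be the largest $m$ such that every agent is covered by a pattern of kind $m$, and put $\theta_*=(m_*,\bar\ell)$. If there is no such $m$, put $m_*=0$ and $\theta_*=(\dd)$.
\item Let $m^*=1$ if all the patterns equal $\{I\}$. Failing that, let $m^*=2$ if they are all symmetric. Failing that, let $m^*=3$. Put $\theta^*=(m^*,\bar\ell)$.
\end{itemize}
\end{definition*}

As $N\ge2$, a pattern of kind 2 differs from $\{I\}$, and one of kind 3 is not symmetric. Hence $\theta_*\preceq\theta^*$. The two types do not depend on the state space or on initial knowledge. They can be read from the first $\phi(\phi(0))\le2\Delta$ rounds, because no node of that date is raw.

\section{Distributed knowledge}\label{sec:DK}
\subsection{The time to consensus}
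For a fair protocol put
\[
t_0=\phi(0),\qquad t_1=\phi(t_0-1),\qquad t_2=\phi(t_1),\qquad t_3=\phi(t_2).
\]
Then $t_1\le2\Delta-1$, $t_2\le3\Delta-1$ and $t_3\le4\Delta-1$.

\begin{theorem}\label{thm:time}
For any state space, any types, any initial operators in $\mathcal K^v$ and any fair protocol:
\begin{itemize}
\item[(i)] $\KD=(K_1^t,\dots,K_N^t)^{\bar\theta}$ for all $t\ge t_1$;
\item[(ii)] some agent holds $\KD$ at date $t_2$;
\item[(iii)] every agent holds $\KD$ from date $t_3$ on.
\end{itemize}
These bounds are optimal. For each integer $\Delta\ge1$ there are a fixed network of diameter $\Delta$, types, and initial operators in $\mathcal K^1$ on five states such that nobody holds $\KD$ before date $3\Delta-1$ and some agent does not hold it before date $4\Delta-1$. If $\Delta\ge2$, the equality in (i) fails in the same example at $t=2\Delta-2$.
\end{theorem}
\begin{proof}
See Appendices \ref{app:time} and \ref{app:sharp}.
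\end{proof}

The proof compares what could still be extracted by introspection, which can only shrink, with what has already been extracted, which can only grow. The two meet at date $t_1$. The remaining rounds carry the extracted knowledge to a most introspective agent and carry her conclusions back.

\subsection{The outcome of communication}
\begin{theorem}\label{thm:main}
Fix the agents' types and a fair protocol, and let $\theta$ be any revision type.
\begin{itemize}
\item[(i)] $\KK^\theta\le\KD$ for all state spaces and all initial profiles $\KK$ in $\mathcal K^1$ if and only if $\theta\preceq\theta_*$.
\item[(ii)] $\KD\le\KK^\theta$ for all state spaces and all initial profiles $\KK$ in $\mathcal K^1$ if and only if $\theta^*\preceq\theta$.
\end{itemize}
When one of these inequalities can fail, it fails on a space with at most $N+3$ states. In particular, $\KD=\KK^\theta$ for all initial profiles if and only if $\theta_*=\theta^*=\theta$.
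\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Distributivity of initial knowledge can be dropped. We then have to distinguish $K_k$ from $K_k^\dd$. Call a raw dossier \emph{plain} if a merging or sequential agent forms it from messages whose senders had not yet revised. A plain dossier is a union of initial operators.

\begin{proposition}\label{prop:veridical}
Theorem \ref{thm:main} holds with $\mathcal K^v$ in place of $\mathcal K^1$ after two changes in the Definition. Only the patterns of plain dossiers count as being of kind 2 or 3. A symmetric pattern other than $\{I\}$ counts as symmetric only if its dossier is plain.
\end{proposition}
\begin{proof}
See Appendix \ref{app:veridical}.
\end{proof}

For fixed networks the two criteria coincide. Recall that in a fixed network every agent hears herself.

\begin{corollary*}
For given types and a fixed network, the following are equivalent.
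\begin{itemize}
\item[(a)] The join formula \eqref{eq:join} holds for all profiles in $\mathcal K^1$ on finite state spaces.
\item[(b)] It holds for all profiles in $\mathcal K^v$ on all state spaces.
\item[(c)] Either every agent is heard by a sequential agent, or there is no sequential agent and every introspective agent hears everybody.
\end{itemize}
\end{corollary*}
\begin{proof}
We check that, under either version of the Definition, (c) is equivalent to $\theta_*=\theta^*=\bar\theta$. Both are true if nobody is introspective.

Suppose there is a sequential agent. Then the condition is $m_*=3$. Everybody hears someone else in round 1, so all nodes of positive date have at least two sources, and the patterns of non-sequential agents cover at least two agents. Thus $\{\{k\}\}$ occurs exactly when a sequential agent hears $k$ in round 1, and that dossier is plain.

In the remaining case each introspective agent $i$ forms exactly one raw dossier, in round 1, and its pattern covers exactly $G_i^1$. If $G_i^1\ne I$ for some such $i$, then $m^*=3$ and $\theta^*\ne\bar\theta$. Otherwise pooling agents have the pattern $\{I\}$, and merging agents have plain dossiers with the pattern $\{\{k\}:k\in I\}$. So $m_*$ and $m^*$ both equal the method of $\bar\theta$.
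\end{proof}

Public communication satisfies (c). Crescenzi's theorem therefore holds on every state space and for all veridical operators.

\subsection{The best protocol}
Let $K_{\max}$ be the union of the operators $\KD$ over all fair protocols. It describes everything the group can come to know by sharing knowledge in some order. A fair protocol is \emph{best} for an initial profile if it yields $\KD=K_{\max}$.

\begin{theorem}\label{thm:best}
Let the initial operators be in $\mathcal K^1$.
\begin{itemize}
\item[(i)] If nobody is introspective, then $K_{\max}=\KK^{(\dd)}$. If everybody is introspective or somebody is sequential, then $K_{\max}=\KK^{(3,\bar\ell)}$. In each case one protocol is best for all initial profiles.
\item[(ii)] For every other profile of types, there is an initial profile on a finite state space for which no protocol is best.
\item[(iii)] Given the types, possibility relations on a finite state space, a state $\omega$ and an event $A$, it is NP-complete to decide whether $\omega\in K_{\max}(A)$. This remains so if exactly one agent is introspective and her type is any fixed pooling or merging type.
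\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:best}.
\end{proof}

\subsection{Example (continued)}
In the first ring of the motivating example, Carol has type $(1,\pm)$. The only raw dossier has the pattern $\{\{\text{Bob},\text{Carol}\}\}$, which does not cover Ann and is not symmetric. So $\theta_*=(\dd)$ and $\theta^*=(3,\pm)$, the bottom and the top of the lattice. If we add a link from Ann to Carol, the Corollary restores the join formula.

The two bounds can also coincide away from the join. If all three agents have type $(1,\pm)$ and each thinks alone before anybody speaks, then $\theta_*=\theta^*=(3,\pm)$. The group then reasons exactly like a type strictly above the join of its members' types.

\section{Discussion}\label{sec:discussion}
\subsection{Related work}
The closest work is \citet{crescenzi2023}. The revision operators, the lattice of types, the representation \eqref{eq:rel} and the join formula for public communication are all his. Interior operators as models of the logic \textit{S4} go back to \citet{mckinsey1944}, and \citet{fukuda2019} represents knowledge operators by families of self-evident events. Joins of topologies serve to describe pooled information in \citet{benthem2004} and \citet{baltag2025}.

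Fair protocols come from \citet{parikh1990}, who extend the dialogues of \citet{geanakoplos1982} to private communication. \citet{crescenzi2022} and \citet{sugiura2026} study which networks ensure consensus on arbitrary state spaces, where transfinite dialogues may be needed. \citet{houy2008} study how the consensus depends on the protocol. In that literature knowledge is partitional and messages reveal only part of it. Here messages reveal everything, and the dependence on the protocol comes from limited introspection. \citet{tallon2004} find order dependence caused by mistaken beliefs, and \citet{zollman2007} finds benefits of sparse networks in a model of experimentation.

In epistemic logic, the sharing of all one's knowledge within subgroups is studied by \citet{agotnes2017}, \citet{baltag2020} and \citet{balbiani2026}. Their updates rest on the intersection of relations, which is what type $(\dd)$ computes. \citet{galimullin2024} define distributed knowledge by the existence of a successful sequence of announcements, in the same spirit as $K_{\max}$.

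\subsection{Other orders of inference}
Consensus does not depend on the list of seven types. Let an introspective agent apply unions, $\dd$ and her introspection operator in any finite order, possibly a different one in each round. Require only that the result lie above her messages and be fixed by both of her revision operators. By Proposition \ref{prop:types} the result is an interior operator, and its topology is saturated at level $\pm$. Also $\tau(K^+)=\tau(K)$ and $\tau(K^\pm)\subseteq\tau(K)^\sharp$. So Appendix \ref{app:time} applies with $t_1=\phi(t_0)$ and $V=K_h^{t_0}$, and it gives consensus within $4\Delta$ rounds.

\subsection{Scope of the results}
When $\theta_*\ne\theta^*$, no revision type describes the outcome in terms of initial knowledge, and our exact description is the finite recursion in Theorem \ref{thm:time}(i). The necessity claims in Theorem \ref{thm:main} and Theorem \ref{thm:best}(ii) allow introspective agents to start with any operator in $\mathcal K^1$, as Crescenzi's theorem does. Restricting their initial knowledge may enlarge the set of protocols that satisfy \eqref{eq:join}. Finally, the networks that attain $4\Delta-1$ for $\Delta\ge2$ are directed. We have not determined the optimal bound for fixed networks in which every link is reciprocated.

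\appendix
\section{Appendix}
\subsection{Proofs of Lemma \ref{lem:top} and Proposition \ref{prop:types}}\label{app:basic}
\begin{proof}[Proof of Lemma \ref{lem:top}]
The operator $K^\dd$ is veridical, monotone in the event, and above $K$. Concatenating two lists of events shows that $K^\dd(A)\cap K^\dd(B)\subseteq K^\dd(A\cap B)$, so it is distributive. If $J\ge K$ is distributive and $\cap_lB_l\subseteq A$, then $\cap_lK(B_l)\subseteq J(\cap_lB_l)\subseteq J(A)$. Hence $K^\dd\le J$.

For (i), $K(A)$ is a member of $\tau(K)$ contained in $A$, and the values of $\Int_\sigma$ are the members of $\sigma$. For (ii), each $A\in\sigma$ satisfies $A\subseteq K(A)\subseteq A$. For (iii), the values on the left are unions of finite intersections of values on the right. For (iv), the right-hand side is distributive and above each $\Int_{\sigma_j}$, which gives $\le$. Conversely, each member of $\bigvee_j\sigma_j$ is a union of finite intersections of events fixed by $\cup_j\Int_{\sigma_j}$, so the definition of $\dd$ gives $\ge$.
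\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:types}]
If an operator $J$ fixes all its values, the argument for Lemma \ref{lem:top}(iv) shows that $J^\dd=\Int_{\tau(J)}$. The values of $K^+$ are those of $K$, and $K^+$ fixes them. So $K^{+\dd}=\Int_{\tau(K)}$.

In the same way $K^{\pm\dd}=\Int_\sigma$, where $\sigma$ is generated by the values of $K$ and their complements. Clearly $\sigma\subseteq\tau(K)^\sharp$. Each $\tau(K)$-equivalence class is the intersection of the generators that contain it. So the class belongs to $\sigma$ if $\Omega$ is finite, and its complement belongs to $\sigma$ in any case. A second application of $\pm$ and $\dd$ therefore gives $\Int_{\tau(K)^\sharp}$. Interior operators are fixed by $+$ and $\dd$, and those of saturated topologies are also fixed by $\pm$. This proves the claims about $K^{[+]}$ and $K^{[\pm]}$.

For finitely many topologies, $\bigvee_j\sigma_j^\sharp=(\bigvee_j\sigma_j)^\sharp$, because a class of the join is a finite intersection of classes. The remaining claims now follow from Lemma \ref{lem:top}.
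\end{proof}

In the rest of the Appendix, $c(\sigma)$ denotes $\sigma^\sharp$ if $\bar\ell=\pm$, and $\sigma$ otherwise. Thus $\KK^{(m,\bar\ell)}=\Int_{c(\sigma_m(\KK))}$.

\subsection{Proof of Theorem \ref{thm:time}: the three dates}\label{app:time}
Everybody has revised by date $t_0\le t_1$. If nobody is introspective, Lemma \ref{lem:history} gives $K_i^t=D_I$ for all $t\ge t_0$, and we are done. Otherwise write $\KK_t=(K_1^t,\dots,K_N^t)$ and define
\[
\mu_t=\bigvee_{i\in I}\tau(K_i^t),\qquad \rho=\bigvee\{\tau(K[u]):u\text{ reflective, of date at most }t_1\}.
\]

\emph{Step 1.} By Lemma \ref{lem:top}(iii) and Proposition \ref{prop:types}, $\tau(K_i^{t+1})\subseteq c(\mu_t)$ for every $i$. Hence $c(\mu_t)$ is non-increasing in $t$. Each $K_i^t$ is non-decreasing in $t$, so Lemma \ref{lem:top}(i) yields
\begin{equation}\label{eq:ceiling}
\KD\le\Int_{c(\mu_t)}\qquad\text{for all }t\ge0.
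\end{equation}

\emph{Step 2: $\mu_{t_1}\subseteq\rho$.} Fix an introspective agent $h$, and let $s$ be the first date with $S(h,s)=I$. Then $1\le s\le t_0$ and $(h,s)$ is reflective. Put
\[
V=\big(\cup_{j\in G_h^s}K_j^{s-1}\big)^\dd.
\]
We have $D_I\le V$. Since $\sigma_1\subseteq\sigma_2\subseteq\sigma_3$, we also have $\tau(V)\subseteq\tau(K_h^s)\subseteq\rho$, whatever the type of $h$.

Let $i\in I$. All nodes of date $s-1\le t_0-1$ reach $(i,t_1)$, and $K_i^{t_1}$ is distributive. Hence $D_I\le V\le K_i^{t_1}$. We may therefore replace $D_I$ by $V$ in Lemma \ref{lem:history}:
\[
K_i^{t_1}=\Big(V\cup\bigcup\{K[u]:u\reach(i,t_1),\ u\text{ reflective}\}\Big)^\dd.
\]
By Lemma \ref{lem:top}(iii), $\tau(K_i^{t_1})\subseteq\rho$.

\emph{Step 3.} Let $f$ be an agent of level $\bar\ell$. Then $K_f^{t_2}=\Int_\sigma$ for some $\sigma=c(\sigma)$. Every reflective node of date at most $t_1$ holds an interior operator and reaches $(f,t_2)$, so $\rho\subseteq\sigma$ by Lemma \ref{lem:top}(ii). Together with \eqref{eq:ceiling} and Step 2 this gives
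\begin{equation}\label{eq:limit}
\KD=K_f^{t_2}=\Int_{c(\rho)}.
\end{equation}
This proves (ii). Part (iii) follows because $(f,t_2)$ reaches every node of date $t_3$.

Finally, let $t\ge t_1$. The same interior operators lie below $(\cup_iK_i^t)^\dd$, so
\[
\rho\subseteq\sigma_1(\KK_t)\subseteq\sigma_2(\KK_t)\subseteq\sigma_3(\KK_t)=\mu_t\subseteq c(\rho).
\]
Hence $(\KK_t)^{\bar\theta}=\Int_{c(\rho)}$, which proves (i). \qed

\subsection{Proof of Theorem \ref{thm:time}: optimality}\label{app:sharp}
We work with relations on $\Omega=\{1,\dots,5\}$ and use \eqref{eq:rel}. Table \ref{tab:sharp} defines $P,P',P''$ and displays
\[
B=T(P),\quad Q=E(P'),\quad R=Q\cap P\cap P'\cap P'',\quad F=E(B\cap Q),\quad H=T(B,R).
\]
Note that $B\subseteq P\cap P'\cap P''$.

\begin{table}[htb]
\centering
\begin{tabular}{c|ccc|ccccc}
$\omega$ & $P$ & $P'$ & $P''$ & $B$ & $Q$ & $R$ & $F$ & $H$\\ \hline
1 & 1235 & $\Omega$ & 1245 & 125 & 1234 & 12 & 12 & 1\\
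2 & 1235 & $\Omega$ & $\Omega$ & 125 & 1234 & 123 & 12 & 12\\
3, 4 & $\Omega$ & $\Omega$ & $\Omega$ & $\Omega$ & 1234 & 1234 & 34 & 1234\\
5 & 5 & 5 & $\Omega$ & 5 & 5 & 5 & 5 & 5
\end{tabular}
\caption{Possibility sets, written without braces.}\label{tab:sharp}
\end{table}

For $\Delta=1$, let two agents of types $(2,+)$ and $(1,\pm)$ start with $B$ and $R$ and communicate publicly. At date 1 they hold $H$ and $F$. At date 2 they hold $H\cap F$ and $E(H\cap F)$. The last relation represents $\KD$, and it is the only one of the four that omits $(2,1)$. So the dates $2$ and $3$ are attained.

Let $\Delta\ge2$. We use a graph of \citet{debruijn1946}. The agents are the words of length $\Delta$ over the alphabet $\{*,0,1,\dots,2\Delta\}$. An agent is heard by herself and by the words obtained from her by deleting the first letter and appending any letter. The distance $\delta(w,w')$ from $w$ to $w'$ is $\Delta$ minus the length of the longest suffix of $w$ that is a prefix of $w'$. So the diameter is $\Delta$.

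Write $[n]$ for the word $(n,n+1,\dots,n+\Delta-1)$ and $\langle n\rangle$ for $(*,\dots,*,n)$. Put
\[
g=[0],\qquad f=[1],\qquad j=[\Delta],\qquad h=[\Delta+1].
\]
The agents $g,f,h$ have types $(1,+),(1,\pm),(2,+)$, respectively. All others are non-introspective. Initially $\langle0\rangle$ and $\langle\Delta+1\rangle$ hold $P$, $\langle1\rangle$ holds $P'$, $\langle*\rangle$ holds $P''$, and all others hold $\Omega^2$. Agent $f$ hears $g$, agent $h$ hears $j$, and
\[
\delta(f,j)=\Delta-1,\qquad \delta(g,j)=\delta(h,j)=\delta(f,h)=\delta(h,f)=\Delta.
\]
Every agent other than $j$ whom $h$ hears is at distance $\Delta$ from $f$. Also, $\delta(\langle n\rangle,[n'])$ is $\Delta-1$ if $n=n'$ and $\Delta$ otherwise.

\emph{Step 1.} Before date $\Delta-1$ the introspective agents hold $\Omega^2$. In round $\Delta-1$ the only message other than $\Omega^2$ is $P$ for $g$ and $h$, and $P'$ for $f$. So $g$ and $h$ obtain $B$, and $f$ obtains $Q$.

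\emph{Step 2.} Every node not reached by $(f,\Delta-1)$ holds a relation containing $B$. Indeed, the initial relations contain $B$, intersections preserve this, and $g$ and $h$ keep $B$ as long as all their messages contain it. In particular, $h$ holds $B$ at date $2\Delta-2$. Also, in round $\Delta$ agent $f$ pools $Q$, the message $B$ from $g$, and supersets of $B$. So she obtains $F$.

\emph{Step 3.} All nodes of date $0$ reach $(j,2\Delta-2)$. The only reflective node of date at least $\Delta-1$ that reaches it is $(f,\Delta-1)$. By Lemma \ref{lem:history}, it holds $R$. In round $2\Delta-1$, the messages of $h$ are thus $B$, $R$ and supersets of $B$. So she obtains $H$.

\emph{Step 4.} Every reflective node not reached by $(h,2\Delta-1)$ holds one of $\Omega^2$, $B$, $Q$, $B\cap Q$, $F$. We have seen this for $h$, and for $f$ and $g$ before date $\Delta$. For later dates argue by induction, using Lemma \ref{lem:history}. The intersection of the messages of $g$ is $B$, $B\cap Q$ or $F$. Each is transitive and so equals its trace. After round $\Delta$ the intersection of the messages of $f$ is $F$, and $E(F)=F$.

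As $\delta(h,f)=\Delta$, agent $f$ holds $F$ at all dates from $\Delta$ to $3\Delta-2$. At date $2\Delta-2$ all relations contain $F$, and one equals $F$. So revising that profile according to $\bar\theta=(2,\pm)$ yields $F$.

\emph{Step 5.} Consider the property $X(1)\subseteq X(2)$ of a relation $X$. The initial relations have it, as do $Q$ and $F$. Intersections preserve it. So do traces: if all arguments have the property, the trace contains $(2,1)$, and it is transitive. Hence every node not reached by $(f,3\Delta-1)$ holds a relation with this property, and such a relation contains $(2,1)$.

By \eqref{eq:limit} and Step 3, $\KD$ is represented by an equivalence relation contained in $H$. Since $(1,2)\notin H$, that relation omits $(2,1)$. It therefore differs from $F$, so (i) fails at date $2\Delta-2$. Nobody holds it before date $3\Delta-1$. Since $\delta(f,h)=\Delta$, agent $h$ does not hold it before date $4\Delta-1$. \qed

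\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
\paragraph{Sufficiency.}
By Proposition \ref{prop:types} it is enough to prove $\KK^{\theta_*}\le\KD\le\KK^{\theta^*}$. If nobody is introspective, all three operators equal $D_I$. So assume that somebody is. Write $U=\cup_{k\in I}K_k$ and $\sigma_m=\sigma_m(\KK)$.

\emph{The lower bound.} If $m_*=0$, it is the inequality $D_I\le\KD$, which follows from fairness. In general \eqref{eq:limit} gives $\KD=\Int_\sigma$ with $\sigma=c(\sigma)$. Every dossier $M$ satisfies $\Int_{\tau(M)}\le\KD$, so $\tau(M)\subseteq\sigma$. Now use \eqref{eq:pattern}. If $m_*=3$, every $K_k$ is a dossier. If $m_*=2$, then $U$ is a union of dossiers. If $m_*=1$, then $D_I$ is the distributive closure of a union of dossiers. In each case Lemma \ref{lem:top}(iii) gives $\sigma_{m_*}\subseteq\sigma$, and hence $c(\sigma_{m_*})\subseteq\sigma$.

\emph{The upper bound.} If $m^*=3$, it is \eqref{eq:ceiling} at $t=0$. Let $m=m^*\le2$. We claim that
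\begin{equation}\label{eq:rawbound}
U\le M\quad\text{and}\quad\tau(M)\subseteq\sigma_m\qquad\text{for every raw dossier }M.
\end{equation}
For $m=1$ this holds because $M=D_I$. For $m=2$ we have $M=\cup_{|S|=r}D_S$ for some $r$, and then
\[
M(A)=\bigcup\{U(B_1)\cap\dots\cap U(B_n):\ 1\le n\le r,\ B_1\cap\dots\cap B_n\subseteq A\}.
\]
To see $\supseteq$, fix a state in $\cap_lU(B_l)$, choose for each $B_l$ an agent who knows it there, and let $S$ contain these agents. To see $\subseteq$, take a list of events that puts a state in $D_S(A)$. Assign each event to a member of $S$ who knows it there, and intersect the events assigned to the same member. By distributivity she knows the intersection, and at most $r$ events remain. Thus the values of $M$ lie in $\tau(U)=\sigma_2$, which proves \eqref{eq:rawbound}.

Call an operator $J$ \emph{settled} if $D_I\le J$ and $\tau(J)\subseteq c(\sigma_m)$. The operators at raw nodes lie below $D_I$. So a union of such operators and at least one settled operator equals the union of the settled ones. By Lemma \ref{lem:top}(iii), that union and its distributive closure are settled.

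We show by induction on the date that every non-raw node holds a settled operator. If the node is not reflective, it has a non-raw parent, and the preceding remark applies. If it is reflective, each of its dossiers is raw or, by the same remark, settled. By \eqref{eq:rawbound} and Proposition \ref{prop:types}, it then holds an interior operator above $U$ whose topology is contained in $c(\sigma_m)$. Such an operator is settled. Lemma \ref{lem:top}(i) now gives $\KD\le\Int_{c(\sigma_m)}=\KK^{\theta^*}$.

\paragraph{Necessity of the conditions on levels.}
On $\Omega=\{1,2,3\}$, give every agent the operator $K$ represented by $\Omega^2\setminus\{(1,3)\}$. By \eqref{eq:rel}, the operators $K\le K^{[+]}\le K^{[\pm]}$ are distinct. They correspond to the three levels. When the messages come from this chain, a revision returns the largest among the messages and the operator of the reviser's level. So $\KK^\theta$ is the operator of the level of $\theta$, and $\KD$ is that of level $\bar\ell$. Thus the inequality in (i) forces the level of $\theta$ to be at most $\bar\ell$, and the one in (ii) forces it to be at least $\bar\ell$.

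\paragraph{Necessity of the conditions on methods.}
We may now assume that somebody is introspective and that $\theta$ has a method $m$. We must refute the inequality in (i) when $m>m_*$, and the one in (ii) when $m<m^*$.

Let $\Omega=\{a,b,z\}\cup I$, where $a,b,z$ are new elements. A topology \emph{separates} if one of its members contains exactly one of $a,b$. An operator $K$ separates if $\tau(K)$ does, that is, if $K$ does not know the same events at $a$ and at $b$. Joins and saturations of non-separating topologies do not separate. By Lemma \ref{lem:top}(ii),
\begin{equation}\label{eq:sep}
\text{an operator above a separating interior operator separates.}
\end{equation}
Call an operator a \emph{probe} if at $a$ and at $b$ it knows $\Omega\setminus\{z\}$ and knows only supersets of $\{a,b\}$, while at every other state it knows just $\Omega$. Probes are designed so that a reflection which misses the difference between $a$ and $b$ also erases it.

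\begin{lemma}\label{lem:probe}
If all initial operators are probes, then $\KD$ separates if and only if some raw dossier separates.
\end{lemma}
\begin{proof}
Every dossier $M$ satisfies $\Int_{\tau(M)}\le\KD$, so \eqref{eq:sep} gives one direction. For the other, suppose that no raw dossier separates. Unions and distributive closures of probes are probes, so raw dossiers and the operators at raw nodes are probes. Call an operator \emph{blank} if, at both $a$ and $b$, it knows exactly the supersets of $\{a,b\}$. A union of probes and at least one blank operator is blank, and so is its distributive closure.

We show by induction that every non-raw node holds a blank operator. For a non-reflective node this follows from the last sentence. At a reflective node each dossier $M$ is raw or blank, so it does not separate. Moreover, $\{a,b\}$ is a value of $M$: it is $M(\Omega\setminus\{z\})$ in the first case and $M(\{a,b\})$ in the second. So the node holds the interior operator of a non-separating topology containing $\{a,b\}$, and this operator is blank. It follows that $\KD$ is blank.
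\end{proof}

Given sets $A_i,B_i\subseteq I$, let agent $i$ have the possibility sets $\{a,b\}\cup A_i$ at $a$, $\{a,b\}\cup B_i$ at $b$, and $\Omega$ elsewhere. The resulting operators are probes in $\mathcal K^1$. The operator $D_{\mathcal C}$ separates if and only if the families
\[
\{\cap_{i\in S}A_i:S\in\mathcal C\}\qquad\text{and}\qquad\{\cap_{i\in S}B_i:S\in\mathcal C\}
\]
have different sets of minimal members. Table \ref{tab:tests} lists five profiles, where $k$ is an agent and $\pi$ is a permutation of $I$.

\begin{table}[htb]
\centering\small
\begin{tabular}{c|l|l|l}
Profile & $A_i$ & $B_i$ & $D_{\mathcal C}$ separates if and only if\\ \hline
$L_1(k)$ & $\emptyset$ if $i=k$, else $I$ & $I$ & $\mathcal C$ covers $k$\\
$L_2(k)$ & $\emptyset$ if $i=k$, else $\{i\}$ & $\{i\}$ & $\mathcal C$ is of kind 2 and covers $k$\\
$L_3(k)$ & $\emptyset$ & $I$ if $i=k$, else $\emptyset$ & $\mathcal C=\{\{k\}\}$\\
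$U_1$ & $\emptyset$ & $I\setminus\{i\}$ & $\mathcal C\ne\{I\}$\\
$U_2(\pi)$ & $I\setminus\{i\}$ & $I\setminus\{\pi(i)\}$ & $\pi(\mathcal C)\ne\mathcal C$
\end{tabular}
\caption{Test profiles.}\label{tab:tests}
\end{table}

The rows $L_1$ and $L_3$ are immediate. In $L_2(k)$, a member of $\mathcal C$ with at least two agents puts $\emptyset$ in both families. If all members are singletons, the families differ exactly when $\{k\}\in\mathcal C$, and then only the first contains $\emptyset$. In $U_1$, the set $\cap_{i\in S}B_i=I\setminus S$ is empty only for $S=I$. In $U_2(\pi)$, the two families consist of the complements of the members of the antichains $\mathcal C$ and $\pi(\mathcal C)$.

The dossiers that define $\KK^\theta$ are also of the form $D_{\mathcal C}$. Their patterns are $\{I\}$ if $m=1$, $\{\{i\}:i\in I\}$ if $m=2$, and the $N$ patterns $\{\{i\}\}$ if $m=3$. The operator $\KK^\theta$ separates exactly when one of these dossiers does.

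Suppose $m>m_*$. Some agent $k$ is covered by no raw dossier with a pattern of kind $m$. For the profile $L_m(k)$, the operator $\KK^\theta$ separates, while $\KD$ does not, by Lemma \ref{lem:probe}. By \eqref{eq:sep}, $\KK^\theta\not\le\KD$.

Suppose $m<m^*$. If $m=1$, some raw dossier has a pattern other than $\{I\}$, and we take $U_1$. If $m=2$, some raw dossier has a non-symmetric pattern $\mathcal C$. An antichain fixed by all permutations is symmetric, so $\pi(\mathcal C)\ne\mathcal C$ for some $\pi$, and we take $U_2(\pi)$. In both cases $\KD$ separates and $\KK^\theta$ does not. Since $\KD$ is an interior operator, \eqref{eq:sep} gives $\KD\not\le\KK^\theta$.

All these examples have at most $N+3$ states. The last claim of the theorem follows from (i), (ii) and $\theta_*\preceq\theta^*$. \qed

\subsection{Proof of Proposition \ref{prop:veridical}}\label{app:veridical}
A raw dossier whose pattern covers exactly $S$ lies between $\cup_{k\in S}K_k$ and $D_S$. It equals the former if it is plain, and it equals $D_I$ if its pattern is $\{I\}$. These facts replace \eqref{eq:pattern} in the proof of the lower bound. They also give \eqref{eq:rawbound}, since for $m^*=2$ every raw dossier is now $D_I$ or $U$. The rest of the sufficiency proof is unchanged.

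For necessity, the example on levels and the profiles $L_1(k)$, $U_1$ and $U_2(\pi)$ still apply. We need three more profiles of probes. Say that a probe is \emph{full} at $a$, or at $b$, if it knows there exactly the supersets of $\{a,b\}$. Say that it is \emph{split} there if it knows exactly the events that include one of the sets $\{a,b\}\cup(I\setminus\{i\})$, $i\in I$. A union of split probes is split, but the distributive closure of a split probe is full. A raw dossier that is not plain lies above some $D_S$.

For (i) with $m=3$, let $K_k$ be split at $b$, and let the initial operators be full at $a$ and $b$ in all other cases. A raw dossier separates exactly when it is plain and has the pattern $\{\{k\}\}$.

For (i) with $m=2$, let $K_k$ be full at $a$, and let the initial operators be split at $a$ and $b$ in all other cases. A raw dossier separates exactly when it is plain and covers $k$.

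For (ii) with $m=2$, the case not settled by $U_2(\pi)$ is that of a raw dossier that is not plain and whose pattern is not $\{I\}$. Let all initial operators be split at $a$ and as in $U_1$ at $b$. The dossier knows $\{a,b\}$ at $a$ but not at $b$, whereas $U$ is split at both.

In each case Lemma \ref{lem:probe} and \eqref{eq:sep} finish the argument as before. \qed

\subsection{Proof of Theorem \ref{thm:best}}\label{app:best}
\paragraph{Part (i).}
If nobody is introspective, every fair protocol yields $D_I$. Otherwise Theorem \ref{thm:main} gives $\KD\le\KK^{(3,\bar\ell)}$ for every fair protocol, with equality if $m_*=3$. If somebody is sequential, public communication has $m_*=3$. If everybody is introspective, the same is true of any fair protocol in which all agents think alone in round 1.

\paragraph{Part (ii).}
Let $I'\ne\emptyset$ be the set of introspective agents, none of whom is sequential, and let $k\notin I'$. Consider the profiles $L_3(h)$ for $h\in I'$, and $L_1(k)$. For each of them some fair protocol has a separating outcome, by Lemma \ref{lem:probe}: for $L_3(h)$ let $h$ begin by thinking alone, and for $L_1(k)$ use public communication.

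Place these profiles on disjoint copies of their state space, with no related pairs between copies. The operations in \eqref{eq:rel} act separately on each copy. So a best protocol for the combined profile is best on each copy, and by \eqref{eq:sep} its outcome separates on each copy. By Lemma \ref{lem:probe}, it has a raw dossier with pattern $\{\{h\}\}$ for each $h\in I'$, and another that covers $k$. This makes $|I'|+1$ raw dossiers. But a non-sequential agent forms one dossier per revision, and her own operator enters it. So only her first dossier can be raw, and there are at most $|I'|$ raw dossiers. This is a contradiction.

\paragraph{Part (iii).}
Every finite sequence of rounds extends to a fair protocol. Hence $\omega\in K_{\max}(A)$ if and only if some finite sequence makes some agent know $A$ at $\omega$. Rounds that change no relation can be deleted, and every other round removes a pair from some agent's relation. So $N|\Omega|^2$ rounds suffice. By \eqref{eq:rel} they can be checked in polynomial time, and the problem is in NP.

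For hardness we reduce from satisfiability of formulas in conjunctive normal form \citep{cook1971}. Take a formula with variables $1,\dots,n$ and a set $C$ of clauses. Let
\[
\Omega=\{o\}\cup C\cup\{x_1,\dots,x_n\},\qquad Z_p=\Omega\setminus\{x_1,\dots,x_p\}\quad(0\le p\le n).
\]
The introspective agent $h$ starts with $\Omega^2$. For each literal $\lambda$ of each variable $p$ there is a non-introspective agent, with
\[
P_\lambda(y)=\begin{cases}\Omega&\text{if }y\notin Z_p,\\ Z_{p-1}&\text{if $y$ is a clause containing }\lambda,\\ Z_p&\text{otherwise.}\end{cases}
\]
We show that $o\in K_{\max}(\Omega\setminus C)$ if and only if the formula is satisfiable.

Fix a protocol. Let $Q^t$ be the relation of $h$ at date $t$, and put $Y^t=Q^t(o)$. Let $p_t$ be the largest variable with a literal among the sources of $(h,t)$, or $0$ if there is none. We prove by induction on $t$ that:
\begin{itemize}
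\item[(a)] $Y^t\subseteq Z_{p_t}$, and $Q^t(y)=Y^t$ for all $y\in Y^t$;
\item[(b)] one can select at most one literal of each variable $p\le p_t$ so that every element of $Z_{p_t}\setminus Y^t$ is a clause containing a selected literal.
\end{itemize}
Both hold at $t=0$ and persist while $h$ does not revise. Suppose she revises in round $t+1$, and put $W=Y^t\cap Z_{p_{t+1}}$. By Lemma \ref{lem:history}, each of her messages can be written as $Q^s\cap\bigcap_{\lambda\in S}P_\lambda$, where $s\le t$ and $S$ is the set of literals among its sources. Fix such an expression for each message. Call $s$ its \emph{stamp}, and call the largest variable $p$ in $S$ its \emph{rank}, with rank $0$ if $S$ is empty.

At $o$ this message has the possibility set $Y^s\cap Z_p$. Let $y\in W$. By (a) at date $s$, the possibility set at $y$ is $Y^s\cap Z_{p-1}$ if $p\ge1$ and $y$ is a clause containing all literals of variable $p$ in $S$. Otherwise it is $Y^s\cap Z_p$. So the dossier of $h$ knows no more at $y$ than at $o$. Also $Y^{t+1}\subseteq W$, because $Q^{t+1}$ is contained in every message. By \eqref{eq:rel}, at either level, $Y^{t+1}$ is therefore the set of states at which the dossier knows exactly what it knows at $o$. This proves (a).

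For each $p>p_t$ that is the rank of a message, take a message of rank $p$ with the latest stamp, and select a literal of variable $p$ from its set $S$. Suppose $y\in W$ is not a clause containing a newly selected literal. Consider any message, with stamp $s$ and rank $p$. If $p\le p_t$, then $Q^t(y)=Y^t\subseteq Y^s\cap Z_p$. If $p>p_t$, the message taken for $p$ has a possibility set at $y$ contained in $Y^s\cap Z_p$. So the union of the messages knows the same events at $y$ as at $o$, and so does its distributive closure. Hence $y\in Y^{t+1}$, which proves (b).

If $o\in K_{\max}(\Omega\setminus C)$, then under some fair protocol $h$ eventually knows $\Omega\setminus C$ at $o$. Then $Y^t\cap C=\emptyset$, and by (b) the selected literals satisfy the formula.

Conversely, let $\lambda_1,\dots,\lambda_n$ be the true literals of a satisfying assignment. In round $p=1,\dots,n$, let $h$ hear herself and $\lambda_p$, and let nobody else revise. By (b), $x_p\in Y^{p-1}$. At a clause $y\in Y^{p-1}$ containing $\lambda_p$, her two messages have the possibility sets $Y^{p-1}$ and $Z_{p-1}$, both of which contain $x_p$. So her dossier knows $Z_p$ at $o$ but not at $y$, and $y\notin Y^p$. Hence $Y^n\cap C=\emptyset$, and $o\in K_{\max}(\Omega\setminus C)$. \qed

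\end{document}
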